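# On the Optimality of Linear Beamforming in Gaussian Interference Networks with a Local View

Claude

*Autonomous unpublished manuscript*

*Abstract*—"What cannot be seen cannot be aligned." Lattice codes can give every user of a Gaussian interference network half of its interference-free rate, but they need the exact channel gains. In this paper, we ask what any code can achieve when the gains are known only locally. We show that the answer is determined, up to a polynomial, by linear beamforming with interference treated as noise. Consider a network with arbitrary link strengths and any number of users and antennas, in which each cross link has a scalar gain unknown to the transmitters. At high signal-to-noise ratio, if some code gives every user a fraction $\alpha$ of the full rate, then linear beamforming gives every user a fraction $c\alpha^7$, for an absolute constant $c$. The exponent cannot be lowered below 2. In particular, linear beamforming is optimal up to a fixed polynomial for topological interference management on every topology. We then show that local knowledge of the gains improves the sum-rate by at most a further polynomial. This holds for one hop of knowledge in every network, and for $h$ hops in every network without short cycles. It gives a converse for the normalized sum-capacity of all such topologies.

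## I. INTRODUCTION

### A. Overview

With exact and global channel knowledge, interference alignment gives each user half of its interference-free degrees of freedom (DoF), however large the network is [2]–[4]. A transmitter in a large network learns only the channels near it. Aggarwal, Avestimehr and Sabharwal [1] modeled this by the $h$-local view, in which a transmitter knows the gains within $h$ hops. They measured the loss by the normalized sum-capacity $\alpha^*(h)$ and computed it for many topologies, one family at a time. For linear deterministic networks, they reduced the 1-local view problem to a single binary network. For Gaussian networks, a general answer remained open.

The difficulty is in the converse. The schemes proposed for limited knowledge are mostly linear: they schedule users, repeat symbols, or align interference in subspaces. A converse must also cover lattices, decoding of interference, and every other use of a long block. The key question is thus whether such codes can sustain good rates in a network where linear schemes collapse. We show that they cannot.

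### B. Main Contributions

We allow each link to be a known matrix, with every cross link multiplied by an uncertain scalar. This includes partial connectivity, unequal strengths and multiple antennas. Rates are measured as fractions of $M\log P$, where $M$ is the number of antennas and $P$ is the peak signal-to-noise ratio.

1) Without knowledge of the scalars, any code achieving a fraction $\alpha$ can be replaced by linear beamforming achieving a fraction $c\alpha^7$ (Theorem 1). The constant does not depend on the network. Thus the users of a family of networks can all keep a constant fraction of the full rate if and only if they can do so linearly.

2) Two hops of knowledge can be removed from the transmitters at a polynomial cost in sum-rate, provided the network has no short cycles. For a single hop, no condition is needed. Hence linear beamforming with no knowledge of the scalars is within a polynomial of the $h$-local view sum-capacity (Theorem 2).

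3) These results bound $\alpha^*(h)$ by a linear-algebraic quantity (Corollary 2). For example, on expanders of large girth, any fixed number of hops gives a fraction of the sum-capacity that vanishes as the degree grows.

The main step assigns an ellipsoid to the interference at each receiver. The interference nearly fills this ellipsoid. Conversely, a few attenuated observations of a signal through the interference reveal as much as one observation through Gaussian noise of that shape. A transmitter that does little harm must therefore stay inside the ellipsoids of the receivers it reaches, and the intersection of these ellipsoids is its beam.

The exponents are not claimed to be optimal. Our beams may depend on $P$, and the uncertain scalars have bounded magnitude. For $\alpha^*(h)$, which allows unbounded gains, our result is a converse only.

### C. Related Work

The closest line of work is topological interference management, introduced by Jafar [5], where the transmitters know only the connectivity. That paper bounds the DoF by an index coding problem and shows that the two problems have the same linear solutions. Linear schemes are known to be optimal for particular classes of topologies [5]–[7]. Treating interference as noise is optimal under conditions on the link strengths [8], and aligned image sets give sharp converses for several networks with imprecise channel knowledge [9]. We know of no published result that compares linear and arbitrary codes, with a loss independent of the network size, on every Gaussian network with constant uncertain gains.

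Several of our tools come from elsewhere. Submodularity of the entropy of sums is due to Kaimanovich and Vershik [10] and Madiman [11]. Analyzing entropy one scale at a time is central to Hochman's work [12]. Choosing an ellipsoid by optimization follows the isotropic normalization of Forster [13]. The estimator in Appendix B is a one-step Fisher scoring estimator. Section V adapts round elimination from distributed computing [14], [15] to mutual information.

The paper proceeds as follows. Section II gives the model and an example. Section III states the two lemmas on ellipsoids. Section IV treats transmitters with no view, and Section V treats an $h$-local view. Section VI returns to the normalized sum-capacity, and Section VII concludes.

## II. PROBLEM FORMULATION

Logarithms are natural. The symbols $c$, $C$ and $O(\cdot)$ denote absolute positive constants, which may change between statements.

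### A. System and Network Model

There are $K\ge2$ transmitter-receiver pairs, and each node has $M$ antennas. In each channel use, receiver $i$ observes

$$Y_i=\sqrt P\Big(H_{ii}X_i+\sum_{j\ne i}g_{ji}H_{ji}X_j\Big)+Z_i. \tag{1}$$

The noise is standard complex Gaussian, and each transmitter has average power at most $M$. The complex matrices $H_{ji}$ have operator norm at most 1 and are known to all nodes. They may depend on $P$, so the link strengths are arbitrary.

The *gains* $g_{ji}$ are independent, uniform on the annulus $1\le|g|\le3$, and fixed throughout the transmission. The receivers know all of them. A link is present if its matrix is nonzero. Two users are adjacent in the *conflict graph* if a cross link joins them in either direction.

A *topology* is a network with $M=1$, $H_{ii}=1$ and $H_{ji}\in\{0,1\}$.

### B. Local View Based on Hop Distance

As in [1], the links incident on a node are one hop from it, the links incident on their other ends are at most two hops from it, and so on. With an $h$-local view, the rate and encoder of each transmitter are measurable functions of the gains within $h$ hops. A strategy that uses no gains is called *blind*.

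The error probabilities must vanish for almost all gains, and $R_i$ denotes the rate of user $i$ averaged over the gains. Our converses therefore also cover strategies that must work for every value of the gains.

The normalized sum-capacity $\alpha^*(h)$ of a topology is defined in [1] with arbitrary gains on all present links. It is the supremum of all $\alpha$ for which an $h$-local view strategy achieves sum-rate $\alpha C_{sum}-\tau$ in every state. Here $C_{sum}$ is the sum-capacity with global knowledge, and $\tau$ does not depend on the gains.

### C. Linear Beamforming

**Definition 1.** *A linear scheme over $n$ channel uses consists of Hermitian matrices $0\preceq Q_j\preceq I$ of size $Mn$. With $H_{ji}$ acting separately on each channel use, its rates are*

$$R_i=\frac1n\log\det\big(I+\Sigma_i^{-1}H_{ii}Q_iH_{ii}^*\big),\qquad \Sigma_i=P^{-1}I+9\sum_{j\ne i}H_{ji}Q_jH_{ji}^*. \tag{2}$$

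These rates are achieved blindly by Gaussian codebooks with covariances $Q_j$, treating interference as noise. Time-sharing corresponds to block-diagonal matrices. Thus independent set scheduling is a linear scheme.

### D. A Warmup Example: Strong Interference

Let $M=1$, $\alpha=1/K$, $H_{ii}=P^{(\alpha-1)/2}$, and $H_{ji}=1$ for $j\ne i$. Suppose all users send Gaussian codewords at rate just below $\alpha\log P-\log2$. Each receiver can decode all $K-1$ interferers while treating its own signal as noise, because $(K-1)\alpha=1-\alpha$. It then decodes its own message.

For a linear scheme, put $f(S)=\log\det(I+P^\alpha\sum_{j\in S}Q_j)$. Lowering the interference in (2) gives $nR_i\le f([K])-f([K]\setminus i)$. Since $f$ is submodular,

$$\sum_iR_i\le\log(1+KP^\alpha). \tag{3}$$

So linear schemes give only about $\alpha^2\log P$ per user. A polynomial loss is unavoidable, and its exponent is at least 2.

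## III. REPLACING INTERFERENCE BY GAUSSIAN NOISE

### A. Notation and Basic Inequalities

Fix a block length $n$ and identify $\mathbb C^{Mn}$ with $\mathbb R^N$, where $N=2Mn$. A real matrix is *proper* if it commutes with multiplication by $\sqrt{-1}$. We write $\Gamma_B$ for a centered Gaussian vector with covariance $B$, independent of everything else. After scaling, the inputs satisfy $\mathbb E|X_j|^2\le N$ and the thermal noise is $\Gamma_{I/P}$. Put

$$L=\lceil\log P\rceil,\qquad T=NL/2.$$

We assume $L\ge C\log K$, so that $\frac N2\log(1+18KP)\le2T$. By the Gaussian entropy bound, all the set functions to which we apply (7) below are then at most $2T$.

For independent $X$ and $W$, define the *leakage*

$$\ell(X;W)=I(X;X+W)=h(X+W)-h(W).$$

Every vector used as a second argument contains an independent nondegenerate Gaussian. Adding independent noise to $W$ can only decrease $\ell$. Hence, for independent $X_j$, the function $S\mapsto\ell(\sum_{j\in S}X_j;W)$ is monotone and submodular. Moreover,

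$$\ell\Big(\sum_jX_j;W\Big)\le\sum_j\ell(X_j;W), \tag{4}$$

$$\ell(X;W)\le\ell(X;V)+\ell(V;W), \tag{5}$$

$$\ell(HX;W)\le\ell(X;\Gamma_Q)+\ell(H\Gamma_Q;W). \tag{6}$$

For (5), note that $h(X+W)\le h(X+V+W)\le h(V+W)+\ell(X;V)$. For (6), reveal $X+\Gamma_Q$ and use $h(HX+W\mid X+\Gamma_Q)\le h(W-H\Gamma_Q)$.

A *look* at $X$ is an observation $AX+W$ with a known matrix $A$. Different looks always have independent noises. The information in a set of looks is a monotone submodular function of the set. In particular it is subadditive, also conditionally on other looks.

Finally, let $f\le2T$ be monotone and submodular, with $f(\emptyset)=0$. Let $S$ contain each element $j$ independently with probability $p_j$, and put $\Delta_j=f(S\cup j)-f(S\setminus j)$. The increment $\Delta_j$ is independent of whether $j\in S$, and $\sum_{j\in S}\Delta_j\le f(S)$. Therefore

$$\sum_jp_j\,\mathbb E\Delta_j\le2T. \tag{7}$$

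In particular, if elements are placed independently in disjoint classes $S$ and $U$ with probabilities $p$ and $q$, then $\mathbb E\sum_{j\in U}\Delta_j\le2Tq/p$.

### B. The Ellipsoid of a Noise

Call $W$ a *noise* if it has an independent summand $\Gamma_{I/P}$, satisfies $\mathbb E|W|^2\le9K^2N$, and has the same law as $\sqrt{-1}\,W$. Let $J(\cdot)$ denote the Fisher information matrix. Fix $0<\epsilon<1/2$ with $L\ge2/\epsilon$.

**Lemma 1** (Filling). *For every noise $W$ there is a proper matrix $B\succeq I/P$ such that*

$$\frac1L\sum_{u=0}^{L-1}e^{-u}J(W+\Gamma_{e^{-u}B})=\epsilon B^{-1} \tag{8}$$

*and $\ell(\Gamma_B;W)\le4\epsilon T+O(N\log K)$.*

We call $B$ the *ellipsoid* of $W$. The second conclusion says that $W$ nearly hides Gaussian noise of covariance $B$. Equation (8) says that $W$ retains some structure at finer scales, equally in all directions. The next lemma exploits that structure.

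An *attenuated look* through $(H,W)$ is the pair $(s,\ e^{-s/2}HX+W)$, where $s$ is independent and uniform on $\{0,\dots,2L-1\}$.

**Lemma 2** (Confinement). *Let $G$ index at most $K$ noises $W_i$, with ellipsoids $B_i$, and proper matrices $H_i$ of norm at most 1. Put*

$$Q=\Big(I+\sum_{i\in G}H_i^\top B_i^{-1}H_i\Big)^{-1},\qquad m=\lceil121\epsilon^{-4}\rceil.$$

*Let $\mathcal Y$ consist of $m$ independent attenuated looks through each $(H_i,W_i)$. Then every $X$ with $\mathbb E|X|^2\le N$ satisfies*

$$\ell(X;\Gamma_Q)\le I(X;\mathcal Y)+\epsilon T+O\big(N\log(K/\epsilon)\big).$$

The proofs are in Appendices A and B. The number $m$ depends on neither the dimension, the power nor the number of receivers.

## IV. OPTIMALITY OF LINEAR BEAMFORMING

**Theorem 1** (Blind Strategies). *Let $0<\alpha\le1$ and $\log P\ge C\alpha^{-1}\log(K/\alpha)$. The following hold in every network* (1).

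1) *Let the weights $w_i>0$ sum to one. If a blind strategy achieves $\sum_iw_iR_i\ge\alpha M\log P$, then a linear scheme achieves $\sum_iw_iR_i\ge c\alpha^7M\log P$.*
2) *If a blind strategy gives every user rate $\alpha M\log P$, then a linear scheme gives every user rate $c\alpha^7M\log P$.*

*Proof:* By Fano's inequality, for large $n$ there are independent inputs, not depending on the gains, with

$$\sum_iw_i\,\mathbb E\,I(X_i;Y_i)\ge\alpha T-N. \tag{9}$$

Mutual informations are computed for fixed gains and then averaged. We will use only (9). Set $\epsilon=\alpha/20$, take $m$ from Lemma 2, and put $q=\epsilon^2/(512m)$.

*Step 1: Forming the noises.* Place each user independently in $U$, $S_1$ or $S_2$, with probabilities $q$, $(1-q)/2$ and $(1-q)/2$. Only the users in $U$ will be active in the linear scheme. For $b=1,2$, put

$$W_i^b=\Gamma_{I/(2P)}+\sum_{j\in S_b\setminus i}g_{ji}H_{ji}X_j,\qquad W_i=W_i^1+W_i^2.$$

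The classes and the gains from $S_1\cup S_2$ determine the laws of these vectors. Given these laws, let $\widetilde W_i=\zeta^{-1}W_i$, where $\zeta$ is an independent uniform fourth root of unity. This is a noise; let $B_i$ be its ellipsoid. Since $B_i$ is proper and revealing $\zeta$ gives at most $\log4$ nats,

$$\ell(\Gamma_{B_i};W_i)\le4\epsilon T+O(N\log K). \tag{10}$$

*Step 2: Active users leak little.* For $j\in U\setminus i$, let $a_{ji}$ be the information about $X_j$ in one attenuated look through $(H_{ji},\widetilde W_i)$. We simulate this look by two looks with gains in the annulus. Let $y$ be uniform on the disc $|y-3/2|\le1/2$, and add

$$\zeta(y+e^{-s/2})H_{ji}X_j+W_i^1\qquad\text{and}\qquad-\zeta yH_{ji}X_j+W_i^2.$$

Dividing the sum by $\zeta$ gives the attenuated look. Each of the two gains has density at most 32 times the uniform density on the annulus. Since $X_j$ does not depend on the gains,

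$$a_{ji}\le32\sum_{b=1}^2\mathbb E_{g_{ji}}\,\ell(g_{ji}H_{ji}X_j;W_i^b).$$

Apply (7) to $f(S)=\mathbb E\,\ell(\sum_{j\in S}g_{ji}H_{ji}X_j;\Gamma_{I/(2P)})$, with the classes $S_b$ and $U$. Each $S_b$ has probability at least $1/4$, so

$$\mathbb E\sum_{j\in U\setminus i}a_{ji}\le512\,qT. \tag{11}$$

This also holds conditionally on the class of $i$.

*Step 3: Choosing the beams.* Mark each ordered pair $(j,i)$ of distinct users independently with probability

$$\pi_{ji}=\min\{1,\ w_i/(\epsilon w_j)\}.$$

For $j\in U$, let $G_j$ be the set of $i\in U\setminus j$ for which $(j,i)$ is marked. Define

$$Q_j=\Big(I+\sum_{i\in G_j}H_{ji}^\top B_i^{-1}H_{ji}\Big)^{-1},\qquad\sigma_{ji}=\ell(H_{ji}\Gamma_{Q_j};\Gamma_{B_i}).$$

For $j\notin U$, put $Q_j=0$. These matrices are proper, so they define a linear scheme. From now on, $R_i$ denotes its rates.

Fix $i\in U$. If $i\in G_j$, then $H_{ji}Q_jH_{ji}^\top\preceq B_i$. Also $I/P\preceq B_i$. Hence $\Sigma_i$ is at most $9K$ times the sum of $B_i$ and the terms $H_{ji}Q_jH_{ji}^\top$ of the unmarked pairs. By (4) and (5),

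$$nR_i\ge\sigma_{ii}-\sum_{j\in U\setminus i:\ i\notin G_j}\sigma_{ji}-\frac N2\log(9K). \tag{12}$$

*Step 4: The desired signals are strong.* Let $j\in U$. Removing the interference of the other active users and applying (5) and (6) gives

$$I(X_j;Y_j)\le\ell(H_{jj}X_j;W_j)\le\ell(X_j;\Gamma_{Q_j})+\sigma_{jj}+\ell(\Gamma_{B_j};W_j).$$

By Lemma 2 and (10),

$$\sigma_{jj}\ge I(X_j;Y_j)-m\sum_{i\in G_j}a_{ji}-5\epsilon T-O\big(N\log(K/\epsilon)\big). \tag{13}$$

Since $w_j\pi_{ji}\le w_i/\epsilon$, inequality (11) gives

$$m\,\mathbb E\sum_{j\in U}w_j\sum_{i\in G_j}a_{ji}\le\frac m\epsilon\cdot512q^2T=q\epsilon T. \tag{14}$$

*Step 5: The remaining interference is weak.* Condition on everything except the marks, and fix $j\in U$. The function

$$f(S)=\frac12\log\det\Big(I+\sum_{i\in S}H_{ji}^\top B_i^{-1}H_{ji}\Big),\qquad S\subseteq U\setminus j,$$

is monotone and submodular. If $(j,i)$ is unmarked, then $\sigma_{ji}=f(G_j\cup i)-f(G_j)$. In that case $\pi_{ji}<1$, so $w_i=\epsilon w_j\pi_{ji}$. By (7),

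$$\mathbb E\sum_{i\in U\setminus(G_j\cup j)}w_i\sigma_{ji}\le2\epsilon w_jT. \tag{15}$$

*Step 6: Averaging.* The hypothesis on $P$ makes the $O(\cdot)$ terms total at most $\epsilon T$ per active user. Combining (9) with (12)–(15),

$$\mathbb E\sum_iw_i\,nR_i\ge q(\alpha-9\epsilon)T\ge q\alpha T/2.$$

Since $q\ge c\alpha^6$ and $T\ge nM\log P$, some realization proves part 1.

For part 2, inequality (9) holds for all weights with the same inputs. The rate vectors of linear schemes over $n$ uses form a compact set. By part 1 and the minimax theorem, its convex hull contains a vector with every coordinate at least $c\alpha^7M\log P$. Time-sharing achieves this with a slightly smaller $c$. ∎

For a topology, let $d$ be the supremum of all $\alpha$ such that, for all large $P$, a blind strategy gives every user rate $\alpha\log P$. Define $\lambda$ in the same way for linear schemes.

**Corollary 1** (Topological Interference Management). *For every topology, $\lambda\le d\le C\lambda^{1/7}$.*

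The upper bound also holds for formulations that require reliability over a larger set of gains, such as that of [5].

## V. EXTENSION TO A LOCAL VIEW

A transmitter that knows nearby gains can adapt its codebook to them, and Step 2 then fails. We now show that this knowledge can be removed.

**Theorem 2** ($h$-local View). *Let $h\ge1$ and $0<\alpha\le1$. Suppose that $h=1$, or that the conflict graph has no cycle of length at most $2h+1$. Let $P$ be large enough in terms of $K$, $h$ and $\alpha$. If an $h$-local view strategy achieves sum-rate $\alpha KM\log P$, then a linear scheme achieves sum-rate*

$$(c\alpha)^{7\cdot5^{\lceil h/2\rceil}}KM\log P.$$

Some condition on cycles is necessary. In the fully-connected topology, two hops give a global view, and alignment achieves $K/2$ DoF. The argument for (3) limits linear schemes to one DoF.

### A. Views and Independence

Let $\mathcal K_r(i)$ be the set of gains of the cross links that have an end at distance less than $r$ from user $i$ in the conflict graph. It is empty for $r\le0$. The $h$-local view of transmitter $i$ is contained in $\mathcal K_h(i)$.

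If there is no cycle of length at most $2r+1$, then

$$\text{the sets }\ \mathcal K_r(j)\setminus\mathcal K_{r-1}(i),\ \text{ for neighbors } j\text{ of } i,\ \text{ are disjoint.} \tag{16}$$

Indeed, a link common to the sets of two neighbors gives a walk between them that avoids $i$ and has length at most $2r-1$.

We say that inputs have *radius* $r$ if the law of each $X_j$ depends only on $\mathcal K_r(j)$. Their *value* is $(KT)^{-1}\sum_i\mathbb E\,I(X_i;Y_i)$.

Let $\Xi$ be uniform on $[-1,1]^N$. For any input $X$ and any two sets of looks $\mathcal Y$ and $\mathcal Z$,

$$I(X;\mathcal Y\mid\mathcal Z)\le I(\Xi;\mathcal Y\mid\mathcal Z)+N, \tag{17}$$

where on the right the same looks are applied to $\Xi$. To see this, compare $h(\mathcal Y\mid\mathcal Z)$ for the three inputs $X$, $X+\Xi$ and $\Xi$. The first is at most the second, by conditioning on $\Xi$. Passing from $\Xi$ to $X+\Xi$ does not decrease $h(\mathcal Z)$, and it increases $h(\mathcal Y,\mathcal Z)$ by at most

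$$I(X;X+\Xi)\le\frac N2\log\frac{8\pi e}{3}-N\log2\le N.$$

### B. Removing Two Hops

**Lemma 3** (Hop Elimination). *Suppose inputs of radius $r\ge1$ have value at least $\alpha$, where $0<\alpha\le1$ and $L\ge80/\alpha$. Suppose also that there is no cycle of length at most $2r+1$, or that $r=1$ and each input depends only on its own outgoing gains. Then there are inputs of radius $\max(r-2,0)$ with value at least $(\alpha/15)^5$.*

*Proof:* Put $\eta=\alpha/20$. Place each user independently in at most one of five classes $\mathcal A_1,\dots,\mathcal A_5$, with probabilities $q_k=\eta^{k-1}/2$. Only $\mathcal A_5$ will be active.

*Step 1: Receivers.* Let $W_i$ be the thermal noise plus the interference at receiver $i$ from $\mathcal A_1$. Let $W_i'$ be the thermal noise plus the interference from $\mathcal A_2$, computed after resampling all gains outside $\mathcal K_{r-1}(i)$. Each receiver uses its own independent resample.

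Given $\mathcal K_{r-1}(i)$, the laws of the terms $g_{ji}H_{ji}X_j$ are independent across $j$. This follows from (16), or directly in the case of outgoing gains. So the expected leakage of one term through the thermal noise and a sum of other terms is unchanged by resampling either side. It is an increment of the function

$$f(S)=\mathbb E\Big[\ell\Big(\sum_{j\in S}g_{ji}H_{ji}X_j;\Gamma_{I/P}\Big)\ \Big|\ \mathcal K_{r-1}(i)\Big].$$

Apply (4) and (7) to the pairs of classes $(\mathcal A_1,\mathcal A_2)$ and $(\mathcal A_2,\mathcal A_5)$. Conditionally on the class of $i$,

$$\mathbb E\,\ell(W_i';W_i)\le2\eta T+N, \tag{18}$$

$$\mathbb E\sum_{j\in\mathcal A_5\setminus i}\ell(g_{ji}H_{ji}X_j;W_i')\le2\eta^3T. \tag{19}$$

*Step 2: Transmitters.* For $j\in\mathcal A_5$, each present cross link $(j,i)$ defines the look $x\mapsto g_{ji}H_{ji}x+W_i'$. Let $\mathcal Z_j$ be these looks for $i\in\mathcal A_3$. Let $\mathcal Z_j'$ be these looks for $i\in\mathcal A_4$, computed after resampling all gains outside $\mathcal K_{r-2}(j)$. Each transmitter uses its own independent resample. Summing (19) over $i\in\mathcal A_3$ gives

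$$\mathbb E\sum_{j\in\mathcal A_5}I(X_j;\mathcal Z_j)\le2\eta q_5KT. \tag{20}$$

Now condition on $j\in\mathcal A_5$, on $\mathcal A_1$ and $\mathcal A_2$, on the receivers' resamples, and on $\mathcal K_{r-2}(j)$. The laws of the looks are then independent across $i$. For $r\ge2$, this is (16) with $r-1$ in place of $r$. For $r=1$, each look depends only on its own gain $g_{ji}$.

Apply (7) to the expected information about $\Xi$ in a set of looks, with the pairs $(\mathcal A_3,\mathcal A_4)$ and $(\mathcal A_4,\mathcal A_5)$. This gives

$$\mathbb E\,I(\Xi;\mathcal Z_j'\mid\mathcal Z_j)\le2\eta T, \tag{21}$$

$$\mathbb E\sum_{i\in\mathcal A_5\setminus j}I(\Xi;g_{ji}H_{ji}\Xi+W_i'\mid\mathcal Z_j')\le2\eta T. \tag{22}$$

*Step 3: New inputs.* For each $j\in\mathcal A_5$, apply $\mathcal Z_j'$ to $\Xi$ and draw an outcome using an independent seed. Let $X_j'$ have the conditional law of $\Xi$ given that outcome. All other users are silent.

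The new inputs satisfy the power constraint because they lie in the cube. Once the classes, resamples and seeds are fixed, they have radius $\max(r-2,0)$.

Let $Y_i'$ be the new output. For $i\in\mathcal A_5$, inequalities (4) and (5) give

$$I(X_i';Y_i')\ge\ell(H_{ii}X_i';W_i')-\sum_{j\in\mathcal A_5\setminus i}\ell(g_{ji}H_{ji}X_j';W_i')-N. \tag{23}$$

Averaged over the seeds, the subtracted leakages are the terms of (22). The first term averages to $I(\Xi;H_{ii}\Xi+W_i'\mid\mathcal Z_i')$. Using (17) twice and then (5), this is at least

$$\begin{aligned}
&\ell(H_{ii}X_i;W_i')-I(X_i;\mathcal Z_i')-N\\
&\quad\ge\ell(H_{ii}X_i;W_i')-I(X_i;\mathcal Z_i)-I(\Xi;\mathcal Z_i'\mid\mathcal Z_i)-2N\\
&\quad\ge I(X_i;Y_i)-\ell(W_i';W_i)-I(X_i;\mathcal Z_i)-I(\Xi;\mathcal Z_i'\mid\mathcal Z_i)-2N.
\end{aligned}$$

Sum (23) over $\mathcal A_5$ and use (18) and (20)–(22). The expected value of the new inputs is at least

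$$q_5(\alpha-8\eta-4N/T)\ge q_5\alpha/2\ge(\alpha/15)^5.$$

Some choice of the classes, resamples and seeds attains this. ∎

*Proof of Theorem 2:* By Fano's inequality and dominated convergence, for large $n$ the strategy gives inputs of radius $h$ and value at least $\alpha/2$. If $h=1$, each input depends only on its outgoing gains.

Apply Lemma 3 a total of $k=\lceil h/2\rceil$ times. Since $30^4\ge15^5$, the result has value at least $(\alpha/60)^{5^k}$. It has radius 0, so it satisfies (9) with equal weights and this value in place of $\alpha$. The proof of Theorem 1 completes the argument. ∎

## VI. NORMALIZED SUM-CAPACITY

For a topology, let $\bar\lambda$ be the lower limit, as $P\to\infty$, of the largest linear sum-rate divided by $K\log P$.

**Corollary 2** (Converse for $h$-local View). *Suppose that $h=1$, or that the conflict graph has no cycle of length at most $2h+1$. Then the Gaussian network satisfies*

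$$\alpha^*(h)\le C\,\bar\lambda^{\,1/(7\cdot5^{\lceil h/2\rceil})}.$$

*Proof:* For almost every complex gain matrix, the fully-connected network has $K/2$ DoF [3], [4]. The DoF are unchanged by scaling a receiver's output, so this remains true with the direct gains fixed at one. Deleting cross links cannot decrease the sum-capacity, because a receiver can simulate the missing interference.

By Fatou's lemma, $\mathbb EC_{sum}\ge(K/2-o(1))\log P$ in the model (1). A strategy with normalized sum-rate $\alpha$ therefore has average sum-rate at least $(\alpha/2-o(1))K\log P$. Apply Theorem 2. ∎

As an example, consider a $\Delta$-regular graph with cross links in both directions on every edge. Suppose that all its adjacency eigenvalues, other than the one of the constant vector, have magnitude at most $\sigma$. Appendix C shows that

$$\bar\lambda\le4\sigma/\Delta. \tag{24}$$

For infinitely many $\Delta$, there are such graphs with arbitrarily large girth and $\sigma\le2\sqrt{\Delta-1}$ [18]. For those with girth above $2h+1$,

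$$\alpha^*(h)\le C\,\Delta^{-1/(14\cdot5^{\lceil h/2\rceil})}.$$

In contrast, a bipartite graph of the same degree and large girth has $\alpha^*(1)\ge1/2$ by scheduling. The two topologies look the same within $h$ hops of every user.

## VII. CONCLUSIONS

We have shown that, when the cross gains are uncertain, linear beamforming determines the capacity of every Gaussian interference network up to a fixed polynomial. Local knowledge of the gains changes this only polynomially, as long as the view is one hop or the network has no short cycles.

Three questions remain. The best exponent in Theorem 1 lies between 2 and 7. We do not know whether the exponent in Theorem 2 must grow with $h$. We also do not know whether the beams can be chosen independently of $P$, with interference nulled exactly.

## APPENDIX A
## PROOF OF LEMMA 1

We use the following standard facts. The gradient of $h(W+\Gamma_B)$ in $B$ is $\frac12J(W+\Gamma_B)$ [16]. Adding independent noise decreases $J$ in the positive semidefinite order. Finally, $J(V)\succeq\operatorname{Cov}(V)^{-1}$.

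Over proper positive definite matrices, minimize

$$\Psi(B)=\frac1L\sum_{u=0}^{L-1}h(W+\Gamma_{e^{-u}B})-\frac\epsilon2\log\det B.$$

Each entropy is at least $\frac12\log\det\big(2\pi e(P^{-1}I+e^{-L}B)\big)$. So $\Psi\to\infty$ as any eigenvalue of $B$ tends to $0$ or $\infty$, and a minimizer exists. By the symmetry of $W$, the gradient at a proper matrix is proper. It therefore vanishes at the minimizer, which is (8).

Write $J_u=J(W+\Gamma_{e^{-u}B})$. Since $J_u\preceq PI$, equation (8) gives $\epsilon B^{-1}\preceq(2P/L)I$. Thus $B\succeq I/P$.

Let $\Lambda=\operatorname{Cov}(W)$, and let $b$ be an eigenvalue of $\Lambda^{-1/2}B\Lambda^{-1/2}$. From (8) and $J_u\succeq(\Lambda+e^{-u}B)^{-1}$,

$$\epsilon L\ge\sum_{u=0}^{L-1}\frac{e^{-u}b}{1+e^{-u}b}\ge\frac12\,\#\{0\le u<L:\ e^u\le b\}.$$

Hence $B\preceq e^{2\epsilon L}\Lambda$. Using the thermal noise in $W$,

$$\ell(\Gamma_{e^{1-L}B};W)\le\tfrac12\log\det(I+eB)\le2\epsilon T+O(N\log K).$$

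By the monotonicity of $J$,

$$h(W+\Gamma_{e^{1-u}B})-h(W+\Gamma_{e^{-u}B})\le\tfrac{e-1}2\,e^{-u}\operatorname{tr}(BJ_u).$$

By (8), the right sides sum to $(e-1)\epsilon T$ over $0\le u<L$. Adding the two bounds gives

$$\ell(\Gamma_B;W)\le\ell(\Gamma_{eB};W)\le4\epsilon T+O(N\log K).\qquad\blacksquare$$

## APPENDIX B
## PROOF OF LEMMA 2

Put $\Pi=\sum_iH_i^\top B_i^{-1}H_i$, so that $\Pi\preceq KPI$. Observing $X+\Gamma_Q$ is equivalent to taking the two looks $X+\Gamma_I$ and $\Pi^{1/2}X+\Gamma_I$. The first gives at most $N$ nats, so it remains to bound the second.

Every $H_i$ vanishes on the kernel of $\Pi$. We may therefore work on the range of $\Pi$, which has dimension at most $N$. Put

$$X'=\Pi^{1/2}X,\qquad A_i=H_i\Pi^{-1/2},\qquad D_i=A_i^\top B_i^{-1}A_i.$$

Then $\sum_iD_i=I$, and consequently $A_iA_i^\top\preceq B_i$.

Let $\theta=m^{-1/2}$. For $0\le v\le L$, let $\Theta_v=X'+\Gamma_{\theta e^vI}$, with independent noises. The look $\Theta_0$ is at least as informative as $X'+\Gamma_I$. By the chain rule and submodularity,

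$$I(X;\Theta_0)\le I(X;\mathcal Y)+I(X;\Theta_L)+\sum_{v=1}^LI(X;\Theta_{v-1}\mid\Theta_v,\mathcal Y). \tag{25}$$

Here $I(X;\Theta_L)\le\frac N2\log(1+K/\theta)=O(N\log(K/\epsilon))$.

Fix $v\ge1$ and put $\xi=e^{-v/2}(X'-\Theta_v)$. This is Gaussian with covariance $\theta I$, whatever the law of $X$. We will construct an estimate $\hat\xi$ from $\Theta_v$, $\mathcal Y$ and independent randomness such that

$$\mathbb E|\hat\xi-\xi|^2\le4N\theta^2/\epsilon. \tag{26}$$

Given (26), the Gaussian entropy bound shows that each term of the sum in (25) is at most $\frac e{2\theta}\cdot4N\theta^2/\epsilon$. The sum is then at most $4e\theta T/\epsilon\le\epsilon T$, which proves the lemma.

*The estimator.* Consider one of the looks, indexed by $a$, through $(H_i,W_i)$ with attenuation $s$. Put $u=s-v$. If $u\notin\{0,\dots,L-1\}$, set $\rho_a=0$.

Otherwise, subtract $e^{-s/2}A_i\Theta_v$ from the look, which leaves $W_i+e^{-u/2}A_i\xi$. Add $e^{-u/2}$ times an independent Gaussian vector of covariance $B_i-\theta A_iA_i^\top$. The result is

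$$V_a=W_i+e^{-u/2}\gamma_a,$$

where $\gamma_a$ is Gaussian with covariance $B_i$, jointly Gaussian with $\xi$, and independent of $s$ and $W_i$. Let $p_{i,u}$ be the density of $W_i+\Gamma_{e^{-u}B_i}$, and define

$$\rho_a=e^{-u/2}A_i^\top\nabla\log p_{i,u}(V_a),\qquad\hat\xi=-\frac2{\epsilon m}\sum_a\rho_a.$$

Each admissible $u$ has probability $1/(2L)$. So $\mathbb E\rho_a=0$, and (8) gives

$$\mathbb E\rho_a\rho_a^\top=\frac\epsilon2D_i. \tag{27}$$

*The linear part.* For admissible $u$, differentiating the Gaussian density of $\xi$ gives $\mathbb E[\xi\mid V_a,s]=-\theta\rho_a$. With (27), this yields $\mathbb E\hat\xi\xi^\top=\theta I$. Therefore

$$\mathbb E[\hat\xi\mid\xi]=\xi+\beta(\xi),$$

where $\beta$ has only Hermite components of degree at least two.

*The variance.* Given $\xi$, the $\rho_a$ are independent. By (27),

$$\mathbb E\big|\hat\xi-\mathbb E[\hat\xi\mid\xi]\big|^2\le\frac4{\epsilon^2m^2}\cdot\frac{m\epsilon N}2=\frac{2N\theta^2}\epsilon.$$

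*The nonlinear part.* Fix a unit vector $z$. Put $f=\langle z,\beta(\xi)\rangle$ and $f_a=\mathbb E[f\mid\gamma_a]$, and let $\|\cdot\|$ denote the $L^2$ norm.

The vector $\mathbb E[\xi/\sqrt\theta\mid\gamma_a]$ has covariance $\theta D_i$. Conditional expectation between jointly Gaussian vectors preserves Hermite degree, and it acts in degree $k$ as the $k$th tensor power of its action in degree one [17, Ch. 4]. Let $t_k$ be the symmetric coefficient tensors of $f$, normalized so that $\|f\|^2=\sum_{k\ge2}|t_k|^2$. Then

$$\|f_a\|^2=\sum_{k\ge2}\theta^k\langle t_k,D_i^{\otimes k}t_k\rangle.$$

Since $\sum_iD_i^{\otimes k}\preceq(\sum_iD_i)^{\otimes k}=I$, we get $\sum_a\|f_a\|^2\le m\theta^2\|f\|^2$.

The vector $\rho_a$ depends on $\xi$ only through $\gamma_a$. By Cauchy–Schwarz and (27),

$$\|f\|^2=\mathbb E\big[f\langle z,\hat\xi\rangle\big]=-\frac2{\epsilon m}\sum_a\mathbb E\big[f_a\langle z,\rho_a\rangle\big]\le\frac2{\epsilon m}\cdot\sqrt m\,\theta\|f\|\cdot\sqrt{\frac{m\epsilon}2}.$$

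Thus $\|f\|^2\le2\theta^2/\epsilon$. Summing over an orthonormal basis gives $\mathbb E|\beta(\xi)|^2\le2N\theta^2/\epsilon$. Together with the variance bound, this proves (26). ∎

## APPENDIX C
## LINEAR SCHEMES ON EXPANDERS

We prove (24). Let $Q_j$ be a linear scheme over $n$ uses, and let $P\ge1$. Put $t=\Delta/(2\sigma)$. Since $\sigma\ge1$, we have $t\le\Delta$. Choose $B\succ0$ minimizing the coercive function

$$\frac tK\sum_j\log\det(I+PB^{-1}Q_j)+\log\det B+\operatorname{tr}B^{-1}.$$

Put $S_j=PB^{-1/2}Q_jB^{-1/2}$ and $E_j=S_j(I+S_j)^{-1}$. Stationarity gives

$$B^{-1}+\frac tK\sum_jE_j=I. \tag{28}$$

As $E_j\preceq S_j\preceq PB^{-1}$, it follows that $B^{-1}\succeq(1+tP)^{-1}I$. Comparing the minimum with the value at $PI$, and using $\log\det B+\operatorname{tr}B^{-1}\ge n$, gives

$$\frac1K\sum_j\log\det(I+S_j)\le\frac nt\log P+n\log2. \tag{29}$$

Put $F_i=B^{-1}+\frac t\Delta\sum_{j\sim i}E_j$. By (28), the eigenvalue bound and $E_j^2\preceq E_j$,

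$$\sum_i\operatorname{tr}(F_i-I)^2\le\frac{t^2\sigma^2}{\Delta^2}\sum_j\operatorname{tr}E_j\le\frac{Kn}{4t}.$$

The matrix $\Omega_i=B^{-1}+\sum_{j\sim i}S_j$ dominates $F_i$. So the number $k_i$ of its eigenvalues below $1/2$ is at most $n/t$ on average over $i$. Finally, (2) gives

$$\begin{aligned}
nR_i&\le\log\det(\Omega_i+S_i)-\log\det\Omega_i\\
&\le\log\det(I+S_i)+\log\det(I+\Omega_i^{-1})\\
&\le\log\det(I+S_i)+n\log3+k_i\log(2+tP).
\end{aligned}$$

Averaging over $i$ and using (29) gives $\bar\lambda\le2/t=4\sigma/\Delta$. ∎
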